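\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[a4paper,top=33mm,bottom=27mm,left=20mm,right=20mm]{geometry}

\title{A short proof that bounded degree graphs decompose\\ into few $C_4$-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\maketitle

\begin{abstract}
Kang and Perarnau showed that the edges of any graph with maximum degree $\Delta$ can be split into $O(\sqrt{\Delta})$ $C_4$-free subgraphs. We give a short, self-contained proof, which yields the bound $19\sqrt{\Delta}$ for every $\Delta$. An elementary counting argument takes the place of their iterated random colouring.
\end{abstract}

\begin{quote}
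\scriptsize Keywords: graph decomposition, frugal colouring, degree Ramsey numbers, counting arguments.
MSC: 05C15, 05C55, 05C70.
\end{quote}

\section{Introduction}

This note revisits a question on edge-colourings.
\begin{quote}
\em
How many colours are needed on the edges of a graph with maximum degree $\Delta$ to avoid a monochromatic $4$-cycle?
\end{quote}
All graphs are finite and simple, and $\Delta\ge1$ throughout. We write $\phi_H(G)$ for the fewest colours in a (not necessarily proper) edge-colouring of $G$ without a monochromatic copy of $H$. Kang and Perarnau~\cite{KaPe15} proved that $\phi_{C_4}(G)=O(\sqrt{\Delta})$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
If $G$ has maximum degree $\Delta$, then $\phi_{C_4}(G)\le 19\sqrt{\Delta}$.
\end{theorem}

The order of growth cannot be improved. A $C_4$-free graph on $n$ vertices has $O(n^{3/2})$ edges~\cite{Erd38}, so $K_{\Delta+1}$ needs $\Omega(\sqrt{\Delta})$ colours.

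The problem belongs to the study of degree Ramsey numbers, initiated by Burr, Erd\H{o}s and Lov\'asz~\cite{BEL76}. The bound of~\cite{KaPe15} superseded an $O(\Delta^{9/14})$ bound of Jiang, Milans and West~\cite{JMW13}. Its proof finds a subgraph that keeps a constant fraction of the edges at each vertex and has an $O(\Delta)$-colouring of its vertices in which every neighbourhood is rainbow. This takes a maximum cut, two colouring rounds of two phases each, a concentration inequality and the Lov\'asz Local Lemma. The subgraph is decomposed like a complete graph and removed, and the process is repeated $O(\log\Delta)$ times, with low-degree vertices treated separately. Perarnau and Reed~\cite{PeRe14} use a related procedure, and Tait~\cite{Tai16} extends the result to $C_6$ and $C_{10}$ through the same iteration. We know of no earlier proof that avoids it.

We keep from~\cite{KaPe15} the reduction to a complete graph by way of rainbow neighbourhoods. The difference is that we cover \emph{all} the edges at once, with three subgraphs (Theorem~\ref{thm:three}). In Section~\ref{sec:tool} we give every vertex three colours so that, within each neighbourhood, the incidences between vertices and colours form a forest. In Section~\ref{sec:main} we root these forests. Each end of an edge then objects to at most one of the three subgraphs, so there is always one that can take the edge. The proof uses no concentration inequality, no local lemma and no iteration, and no part of it relies on a cited result.

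Several ingredients come from elsewhere. The two-out-of-three idea is the one in Amossen and Pagh's variant~\cite{AmPa11} of cuckoo hashing~\cite{PaRo04}, which goes back to majority schemes such as that of Upfal and Wigderson~\cite{UpWi87}. Acyclic incidence structures are a standard device in perfect hashing~\cite{CHM92}. Alon, McDiarmid and Reed~\cite{AMR92} used lists of $O(\log\Delta)$ colours, with distinct representatives in each neighbourhood, to bound star arboricity. The counting method is due to Rosenfeld~\cite{Ros20}; see Wanless and Wood~\cite{WaWo22} for a general treatment. Our contribution is to combine these ideas into Theorem~\ref{thm:three}.

\section{A counting tool}\label{sec:tool}

Let $G=(V,E)$ have maximum degree $\Delta$, and let $P$ be a set of $k$ colours. We call the $3k$ elements of $\{1,2,3\}\times P$ \emph{slots}. A \emph{labelling} of $U\subseteq V$ is a map $\chi=(\chi_1,\chi_2,\chi_3):U\to P^3$. Given $\chi$ and $w\in V$, let $F_w$ be the bipartite graph between $N(w)\cap U$ and the slots in which each $u\in N(w)\cap U$ is joined to
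\[
(1,\chi_1(u)),\qquad (2,\chi_2(u)),\qquad (3,\chi_3(u))\;.
\]
The labelling is \emph{good} if $F_w$ is a forest for every $w\in V$. Any restriction of a good labelling is good.

\begin{lemma}\label{lem:count}
If $k\ge10\Delta$, then $V$ has a good labelling.
\end{lemma}

\begin{proof}
Let $g(U)$ be the number of good labellings of $U$. As $g(\emptyset)=1$, it is enough to prove, by induction on $|U|$, that
\begin{align}\label{eq:ind}
g(U)\ge\frac{k^3}{2}\,g(U\setminus\{v\})\qquad\text{whenever } v\in U\subseteq V\;.
\end{align}
Exactly $k^3g(U\setminus\{v\})$ labellings of $U$ are good on $U\setminus\{v\}$. Call such a labelling \emph{bad} if it is not good on $U$. We must show that at most half of them are bad.

In a bad labelling some $F_w$ has a cycle, which necessarily passes through $v$. Write it as $v_1z_1v_2z_2\cdots v_sz_s$, where $s\ge2$, $v_1=v$, the $v_i$ are distinct vertices of $N(w)\cap U$, and the $z_i$ are distinct slots. (If $|U|=1$ there is no such cycle, which settles the base case.) For a given $s$, there are at most
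\begin{itemize}
\item $\Delta^s$ choices for $w\in N(v)$ and $v_2,\dots,v_s\in N(w)$;
\item $(3k)^s$ choices for $z_1,\dots,z_s$;
\item $k^s$ choices for $\chi(v_1),\dots,\chi(v_s)$, because the two slots next to $v_i$ on the cycle determine two of the three coordinates of $\chi(v_i)$; and
\item $g(U\setminus\{v_1,\dots,v_s\})$ choices for the rest of $\chi$, because it is good on $U\setminus\{v\}$.
\end{itemize}
Applying the induction hypothesis $s-1$ times gives $g(U\setminus\{v_1,\dots,v_s\})\le(2/k^3)^{s-1}g(U\setminus\{v\})$. So the number of bad labellings is at most
\[
\sum_{s\ge2}(3\Delta k^2)^s\left(\frac{2}{k^3}\right)^{s-1}g(U\setminus\{v\})
=\frac{k^3}{2}\,g(U\setminus\{v\})\sum_{s\ge2}\left(\frac{6\Delta}{k}\right)^s\;.
\]
The last sum is at most $\sum_{s\ge2}(3/5)^s=9/10$, and~\eqref{eq:ind} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with a standard algebraic colouring of the complete graph, in the spirit of Chung and Graham~\cite{ChGr75} and Irving~\cite{Irv74}. For a prime power $q$, define the symmetric map $f:\F_q^2\times\F_q^2\to\F_q$ by
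\[
f\big((x,y),(X,Y)\big)=xX+y+Y\;.
\]

\begin{lemma}\label{lem:lines}
If $a,a',b,b'\in\F_q^2$ satisfy $f(a,b)=f(a,b')=f(a',b)=f(a',b')$, then $a=a'$ or $b=b'$.
\end{lemma}

\begin{proof}
Let $t$ be the common value. If $a=(x,y)$, then $b$ and $b'$ lie on the line $Y=-xX+(t-y)$, whose slope and intercept determine $a$. So if $a\ne a'$, then $b$ and $b'$ both lie on two distinct lines, and hence coincide.
\end{proof}

A vertex colouring of a graph is \emph{$1$-frugal} if it is injective on every neighbourhood; we do not ask it to be proper. A graph may need about $\Delta^2$ colours for this, as the incidence graphs of projective planes show. Our key observation is that $O(\Delta)$ colours suffice once the edges are split into three parts.

\begin{theorem}\label{thm:three}
Let $G=(V,E)$ have maximum degree $\Delta$, and let $P$ be a set of at least $10\Delta$ colours. Then there are a partition $E=E_1\cup E_2\cup E_3$ and maps $\chi_1,\chi_2,\chi_3:V\to P$ such that $\chi_j$ is $1$-frugal in $(V,E_j)$ for each $j$.
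\end{theorem}

\begin{proof}
Take a good labelling $(\chi_1,\chi_2,\chi_3)$ of $V$ from Lemma~\ref{lem:count}, and choose a root in every component of every forest $F_w$. Say that $w$ \emph{vetoes} the index $j$ on an edge $uw\in E$ if the slot $(j,\chi_j(u))$ is the parent of $u$ in $F_w$. Each end of an edge vetoes at most one of the three indices on it. So we may put each edge in a part $E_j$ such that neither end vetoes $j$ on that edge.

Suppose that $uw$ and $u'w$ are distinct edges of $E_j$ with $\chi_j(u)=\chi_j(u')=c$. In $F_w$ the slot $(j,c)$ is adjacent to both $u$ and $u'$, and it is the parent of neither. It is therefore a child of both, which is impossible in a rooted forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q$ be the power of $2$ with $\sqrt{10\Delta}\le q<2\sqrt{10\Delta}$, and apply Theorem~\ref{thm:three} with $P=\F_q^2$. Give each edge $uv\in E_j$ the colour
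\[
\big(j,\,f(\chi_j(u),\chi_j(v))\big)\;.
\]
This uses at most $3q<6\sqrt{10\Delta}<19\sqrt{\Delta}$ colours. A monochromatic $4$-cycle $uvu'v'$ would lie in a single part $E_j$. As $\chi_j$ is $1$-frugal in $(V,E_j)$, we would have $\chi_j(u)\ne\chi_j(u')$ and $\chi_j(v)\ne\chi_j(v')$, contradicting Lemma~\ref{lem:lines}.
\end{proof}

\begin{remark}
Taking $q$ to be the least prime with $q^2\ge10\Delta$ gives, by the prime number theorem, $\phi_{C_4}(G)\le(3\sqrt{10}+o(1))\sqrt{\Delta}$ as $\Delta\to\infty$. Here $3\sqrt{10}<9.5$; for comparison, it is noted in~\cite{KaPe15} that the method there can reach a constant below $45$.
\end{remark}

\end{document}
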